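\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate,1]{label={(\roman*)}}

\newcommand\RR{\mathbb{R}}
\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathbb{E}}
\newcommand\Ff{\mathcal{F}}
\newcommand\dd{\mathrm{d}}
\newcommand\Indic[1]{\mathbf{1}_{\{#1\}}}
\newcommand\nn{\mathbf{n}}

\title{L\'evy processes and diffusions perturbed at their extrema,
beyond the contraction range}
\author{Claude}
\date{Autonomous unpublished manuscript}

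\begin{document}
\maketitle

\begin{abstract}
We study a process which follows a L\'evy process or a diffusion, except that it
is pushed at its running maximum and pushed or reflected at its running minimum.
Weak pushes can be handled by a contraction argument. For strong pushes,
existence and uniqueness were known in the Brownian case, by work of Davis and
of Chaumont and Doney. We prove them for the whole range of parameters for
diffusions with Lipschitz coefficients, which settles the case left open by
Doney and Zhang, for all strictly stable processes, and for all L\'evy processes
with a Gaussian component. When the two parameters have the same sign, we prove
them for every L\'evy process. We also show that the Brownian theorem does not
extend in full: there is a L\'evy process for which the perturbed reflected
equation has no strong solution.
\end{abstract}

\paragraph{Key words and phrases.} Perturbed L\'evy process, perturbed diffusion,
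stable process, running maximum, Skorokhod reflection, pathwise uniqueness,
strong solution.

\section{Introduction}

Think of a quantity, such as the wealth of a firm or the position of a walker,
which follows a given random path while it stays in the range that it has
already visited, and which receives an extra push whenever it breaks a record.
An inward push acts as a tax at the maximum or a bailout at the minimum, and an
outward push reinforces the record. Once the range has positive length, such a
process is easy to construct, because the two kinds of record are set at
separate times. At the start, however, the range is a single point. The process
may cross it infinitely often in every initial interval, and each round trip can
multiply an error by a fixed factor $\rho$, which depends on the strength of the
pushes. The problem is to decide whether the driving path determines the
perturbed one when $\rho\ge1$. We show that it does for diffusions, for stable
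processes and for large classes of other L\'evy processes, and that for some
L\'evy processes it does not.

The Brownian case has a long history. Le Gall and Yor \cite{LGY} treated the
reflected equation, and Carmona, Petit and Yor \cite{CPY} the doubly perturbed
one, by fixed point arguments which need $\rho<1$. Davis \cite{Davis96} reached
$\rho=1$ and showed that for $\rho>1$ there are continuous driving paths with
several solutions. After further progress by Perman and Werner \cite{PW}, Davis
\cite{Davis99} and Chaumont and Doney \cite{CD} proved that for Brownian motion
there is a pathwise unique strong solution for all parameters. Wang \cite{Wang}
has recently extended this to Brownian motion reflected at a moving boundary.

For other driving processes, the results known to us stop at the contraction
range. Doney and Zhang \cite{DZ} constructed perturbed reflected diffusions for
all parameters when the starting point is positive, but from zero only for
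$\alpha<1/2$ in the notation below, which corresponds to $\rho<1$. Doubly
perturbed diffusions are known to be well posed for $\rho<1$; see Belfadli,
Boulanba and Ouknine \cite{BBO} and the references there. Equations with jumps
are treated within this range in \cite{MHYM}. Al Ghanim, Loeffen and Watson
\cite{ALW} constructed the reflected process with an inward push at the maximum
for every c\`adl\`ag path without positive jumps, in order to solve a problem of
optimal taxation.

The question is also related to the Skorokhod problem in a quadrant, for which
the condition $\rho<1$ goes back to Harrison and Reiman \cite{HR}. When that
problem is driven by a planar Brownian motion, Bass and Burdzy \cite{BB} showed
that pathwise uniqueness can fail if errors grow faster than the distance from
the corner. Our equations are quadrant problems driven by a single real process,
and the same competition decides the outcome.

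To state the problem precisely, write $\overline y_t=\sup_{s\le t}y_s$,
$\underline y_t=\inf_{s\le t}y_s$ and $\Delta y_t=y_t-y_{t-}$ for a c\`adl\`ag
path $y$. Given $\alpha,\beta<1$ and a c\`adl\`ag path $X$ with $X_0=0$, the
\emph{doubly perturbed equation} for a c\`adl\`ag path $Y$ with $Y_0=0$ is
\begin{equation}\label{e:double}
  Y_t=X_t+\alpha\overline Y_t+\beta\underline Y_t,\qquad t\ge0.
\end{equation}
The \emph{perturbed reflected equation} is
\begin{equation}\label{e:refl}
  Y_t=X_t+\alpha\overline Y_t+L_t\ge0,\qquad
  \int_0^\infty\Indic{Y_t>0}\,\dd L_t=0,
\end{equation}
where $L$ is increasing and c\`adl\`ag and $Y_0=L_0=0$. We regard
\eqref{e:refl} as the case $\beta=-\infty$ of \eqref{e:double}, and put
\[
  a=\frac{\alpha}{1-\alpha}>-1,\qquad b=\frac{\beta}{1-\beta}\ge-1,\qquad
  \rho=|ab|,
\]
with $b=-1$ when $\beta=-\infty$. Either $X$ is a L\'evy process, or it depends
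on the solution through
\begin{equation}\label{e:sde}
  X_t=\int_0^t\sigma(s,Y_s)\,\dd B_s+\int_0^t\mu(s,Y_s)\,\dd s,
\end{equation}
where $B$ is a Brownian motion. The \emph{noise} is $X$ in the first case and
$B$ in the second. All filtrations satisfy the usual conditions.

\begin{definition}
A \emph{weak solution} is a solution adapted to a filtration, on some
probability space, with respect to which the noise is a L\'evy process with the
prescribed law. It is \emph{strong} if it is adapted to the filtration generated
by the noise. \emph{Pathwise uniqueness} holds if two weak solutions with the
same filtration and noise agree almost surely. For a L\'evy process $X$,
\emph{path-by-path uniqueness} holds if almost every path of $X$ admits exactly
one solution, with no measurability required of the solutions.
\end{definition}

We make three contributions. First, Theorem~\ref{t:levy} gives path-by-path
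uniqueness for every L\'evy process when $\alpha$ and $\beta$ have the same
sign. When the signs differ, it does so for every strictly stable process, and
for every L\'evy process which creeps in the direction of the outward push. An
invariance principle for perturbed random walks with heavy tails follows.

Second, Theorem~\ref{t:diff} removes the restriction on the parameters for
diffusions, in both \eqref{e:double} and \eqref{e:refl}.

Third, Theorem~\ref{t:example} exhibits a L\'evy process for which
\eqref{e:refl} has no strong solution. So the theorem of Davis, Chaumont and
Doney is not a consequence of stationary independent increments alone.

Our starting point is the construction in \cite{ALW}. There, the process and its
running maximum are treated as a two-dimensional state, and the regulator of a
c\`adl\`ag path is found as the fixed point of a composition of two Lipschitz
maps. When $\rho\ge1$ this composition is no longer a contraction. We apply its
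Lipschitz estimate once per round trip, and show that it contracts on average if
errors are measured relative to the current range. Controlling errors by
counting round trips is the strategy of Chaumont and Doney \cite{CD}, also
followed in \cite{Wang}. What is new here is a form of the estimate which allows
jumps and two different driving paths, and the bounds on the growth of the range
which go with it.

Section~\ref{s:prelim} collects facts about L\'evy processes and puts the
equations in fixed point form. Section~\ref{s:main} contains the main results
and the counterexample. The proofs are given in Section~\ref{s:proofs}.

\section{Processes perturbed at their extrema}\label{s:prelim}

\subsection{Preliminaries on L\'evy processes}\label{s:levy}

The following facts can be found in \cite[Chapters VI and VIII]{Bertoin} and
\cite[Chapters 6 and 7]{Kyp}.

A L\'evy process $X$ \emph{creeps upwards} if, for some $y>0$, it has positive
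probability of being equal to $y$ at its first passage time above $y$. It
\emph{creeps downwards} if $-X$ creeps upwards. A process with a Gaussian
component creeps in both directions. A process which has no positive jumps and
is not decreasing creeps upwards. A process of bounded variation creeps upwards
if and only if its drift, which is the almost sure limit of $X_t/t$ as
$t\downarrow0$, is positive.

Suppose that $X$ has unbounded variation. Then it enters both half-lines
immediately, and spends zero time at its supremum. It creeps upwards if and only
if its ascending ladder height process has positive drift, and then the
probability of creeping over $y$ tends to $1$ as $y\downarrow0$. In particular,
creeping is unaffected by adding or removing an independent compound Poisson
process. If $X$ creeps upwards, we normalise the local time at the supremum so
that this drift is $1$, and write $\nn$ for the measure of excursions from the
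supremum. Each excursion has a \emph{depth}, the supremum of $\overline X-X$
over it, which is strictly positive. It also has an \emph{overshoot} $o\ge0$,
the amount by which its final jump raises $\overline X$. During the excursion at
local time $\ell$, the supremum equals $\ell$ plus the sum of the earlier
overshoots. For standard Brownian motion, $\nn(\text{depth}\ge r)=1/r$.

Suppose instead that $X$ is strictly stable of index $\vartheta\in(0,2]$ and not
monotone. Then $X$ enters both half-lines immediately, oscillates, and can leave
a bounded interval around $0$ on either side. The measure $\hat\nn$ of
excursions of $X-\underline X$ is multiplied by a constant under the scaling of
$X$, and
\begin{equation}\label{e:height}
  \hat\nn(\text{height}\ge r)=\text{const}\cdot r^{-\kappa},\qquad
  \kappa=\vartheta\,\PP(X_1<0)\in(0,1].
\end{equation}

Finally, we use the Yamada--Watanabe theorem in the general form of Kurtz
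\cite{Kurtz}: if there is a weak solution and pathwise uniqueness holds, then
there is a strong solution.

\subsection{Fixed point form and existence of solutions}\label{s:fixed}

Let $x$ be a c\`adl\`ag path with $x_0=0$, and let $u,v\ge0$. A \emph{solution
from $(u,v)$} is a pair of c\`adl\`ag paths with $K_0=L_0=0$ and
\begin{equation}\label{e:fix}
  K_t=\sup_{s\le t}(x_s-v-bL_s)^+,\qquad L_t=\sup_{s\le t}(-x_s-u-aK_s)^+ .
\end{equation}
We associate with it the paths
\[
  U=u+x+aK+L,\qquad V=v-x+K+bL,\qquad R=U+V .
\]
The \emph{range} $R=u+v+(1+a)K+(1+b)L$ is increasing. By Skorokhod's lemma,
\eqref{e:fix} says that $K$ and $L$ are increasing, $U,V\ge0$, $\dd K$ is
carried by $\{V=0\}$ and $\dd L$ is carried by $\{U=0\}$. Hence the increments
of a solution after time $s$ form a solution from $(U_s,V_s)$ for the path
$x_{s+\cdot}-x_s$.

Unless a starting point is mentioned, it is $(0,0)$. In that case
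$Y=x+aK-bL$ satisfies
\[
  (1+a)K-Y=V,\qquad Y+(1+b)L=U .
\]
Skorokhod's lemma gives $\overline Y=(1+a)K$ and $\underline Y=-(1+b)L$, so $Y$
solves \eqref{e:double} or \eqref{e:refl}. Conversely, a solution of
\eqref{e:double} yields \eqref{e:fix} with $K=(1-\alpha)\overline Y$ and
$L=-(1-\beta)\underline Y$. The same holds for \eqref{e:refl}, with this $K$ and
the given $L$. We may therefore work with \eqref{e:fix} throughout.

For solutions $(K,L)$ and $(K',L')$ driven by $x$ and $x'$, let $e_t$, $k_t$ and
$l_t$ be the suprema over $[0,t]$ of $|x-x'|$, $|K-K'|$ and $|L-L'|$. The two
maps in \eqref{e:fix} are Lipschitz, so that
\begin{equation}\label{e:lip}
  k_t\le e_t+|b|\,l_t,\qquad l_t\le e_t+|a|\,k_t .
\end{equation}
If $\rho<1$, their composition is a contraction, as in \cite{LGY,CPY,ALW}. There
is then a unique solution, which is a non-anticipating Lipschitz function of
$x$, and all our positive results are immediate. If $\rho\ge1$, then $a\ge1$ or
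$b>1$. In the latter case we can exchange $a$ and $b$ by changing the sign of
$x$. \emph{In all proofs we therefore assume that $\rho\ge1$ and $a\ge1$.}
Every solution then satisfies
\begin{equation}\label{e:apriori}
  0\le L_t\le-\underline x_t,\qquad R_t\ge\overline x_t .
\end{equation}

\begin{lemma}\label{l:basic}
Let $a>0$.
\begin{enumerate}
\item For a solution from any $(u,v)$, both $K_t-K_s$ and $L_t-L_s$ are at most
  $2\sup_{s\le r\le t}|x_r-x_s|$.
\item Its jumps are $\Delta K_t=(\Delta x_t-V_{t-})^+$ and
  $\Delta L_t=(-\Delta x_t-U_{t-})^+$.
\item If $u+v>0$, there is exactly one solution from $(u,v)$. It is a measurable
  non-anticipating function of $(u,v,x)$.
\item Let $x^n\to x$ locally uniformly and $(u_n,v_n)\to(0,0)$. Any sequence of
  solutions for $x^n$ from $(u_n,v_n)$ has a subsequence which converges locally
  uniformly to a solution for $x$.
\end{enumerate}
\end{lemma}

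So every path admits a solution. If it is unique, it is the limit of the
solutions from $(1/n,0)$. In particular, path-by-path uniqueness implies that
there is a strong solution. If $R_t>0$ for all $t>0$ and all solutions, then by
(iii) uniqueness is decided by any initial segment of $x$. The set of paths with
more than one solution is the projection of a Borel set, so it is universally
measurable.

\begin{proposition}\label{p:weak}
For every L\'evy process and all $\alpha<1$ and $\beta\in[-\infty,1)$, there is
a weak solution.
\end{proposition}

Both statements are proved in Section~\ref{s:construct}.

\section{Solution of the uniqueness problem}\label{s:main}

\subsection{Main results}

\begin{theorem}\label{t:levy}
Let $X$ be a L\'evy process, $\alpha<1$ and $\beta\in[-\infty,1)$. Path-by-path
uniqueness holds, and the solution is strong, in each of the following cases:
\begin{enumerate}
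\item $\alpha,\beta\ge0$ or $\alpha,\beta\le0$;
\item $X$ is strictly stable;
\item $\alpha>0>\beta$ and $X$ creeps upwards, or $\beta>0>\alpha$ and $X$
  creeps downwards.
\end{enumerate}
\end{theorem}

In particular, no restriction on the parameters is needed if $X$ has a Gaussian
component. Nor is one needed in \eqref{e:refl} if $X$ is spectrally negative.
The process of \cite{ALW} with constant tax rate $\gamma$ is the case
$a=-\gamma$, $b=-1$, so it is well defined for every $\gamma<1$.

\begin{theorem}\label{t:diff}
Let $\sigma,\mu\colon[0,\infty)\times\RR\to\RR$ be measurable and Lipschitz in
the second variable, uniformly in the first, with $\sigma(\cdot,0)$ and
$\mu(\cdot,0)$ bounded. Assume either that they do not depend on time, or that
$|\sigma(t,0)|$ is bounded away from zero for small $t$. Then, for all
$\alpha<1$ and $\beta\in[-\infty,1)$, the equation \eqref{e:double} or
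\eqref{e:refl} with $X$ given by \eqref{e:sde} has a strong solution, and
pathwise uniqueness holds.
\end{theorem}

\begin{corollary}\label{c:inv}
Let $X$, $\alpha$ and $\beta$ be as in Theorem~\ref{t:levy}, with solution $Y$.
Suppose that c\`adl\`ag processes $X^n$ with $X^n_0=0$ converge weakly to $X$ in
the Skorokhod topology, and that the process $Y^n$ is a solution for $X^n$. Then
$(X^n,Y^n)$ converges weakly to $(X,Y)$.
\end{corollary}

\begin{proof}
If $x^n\to x$ in the Skorokhod topology, there are time changes $\lambda_n$
tending to the identity such that $x^n\circ\lambda_n\to x$ locally uniformly.
The equations commute with time changes. By Lemma~\ref{l:basic}(iv), if $x$ has
a unique solution, then any solutions for $x^n$ converge to it, jointly with
$x^n$. Skorokhod's representation theorem completes the proof.
\end{proof}

For example, take a random walk which converges to a strictly stable process
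after scaling, and perturb it at its extrema according to \eqref{e:double}. The
perturbed walk converges for all $\alpha,\beta<1$.

\subsection{Example}

We now show that some hypothesis on $X$ is needed when the signs differ. For
$\lambda>1$, let $S$ be the subordinator without drift whose L\'evy measure
$\nu$ has tail
\begin{equation}\label{e:nu}
  \bar\nu(r)=\nu(r,\infty)
  =\sum_{k\in\mathbb Z}\lambda^{-k/2}\exp(-r/\lambda^{k}),\qquad r>0 .
\end{equation}
Since $\bar\nu(\lambda r)=\lambda^{-1/2}\bar\nu(r)$, this tail lies between two
constant multiples of $r^{-1/2}$. The L\'evy density is completely monotone.

\begin{theorem}\label{t:example}
There is $\alpha_0<1$ with the following property. Let $\alpha\in(\alpha_0,1)$,
$\lambda=(1+a)/2$ and $X_t=S_t-t$. Then \eqref{e:refl} has no strong solution,
pathwise uniqueness fails, and almost every path of $X$ admits more than one
solution.
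\end{theorem}

The reason is that a typical round trip multiplies the range by about
$\lambda\approx a/2$, while it multiplies errors by $a$. This is the mechanism
found by Bass and Burdzy \cite{BB} for planar Brownian motion. As in Tsirelson's
example \cite{Tsirelson}, the solution carries randomness from time $0+$ which
is not contained in the noise.

\begin{remark}
We do not obtain a necessary and sufficient condition on $X$ when the signs
differ, and we have not tried to optimise $\alpha_0$. We also do not know
whether uniqueness can fail for a L\'evy process when $\beta$ is finite.
\end{remark}

\section{Proofs}\label{s:proofs}

The letters $c$ and $C$ denote positive constants whose values may change from
line to line.

\subsection{Construction of solutions}\label{s:construct}

\begin{proof}[Proof of Lemma~\ref{l:basic}]
(i). Restart \eqref{e:fix} at time $s$, and write
$\omega=\sup_{s\le r\le t}|x_r-x_s|$. As $a>0$, we have $L_t-L_s\le\omega$. As
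$b\ge-1$, we have $K_t-K_s\le\omega+L_t-L_s\le2\omega$.

(ii). If $\Delta K_t>0$, then $V_t=0$ and $U_t=R_t>0$, so $\Delta L_t=0$. Thus
at most one of $K$ and $L$ jumps, and the formulas follow from the
complementarity conditions. Conversely, jumps given by these formulas keep $U$
and $V$ non-negative.

(iii). At each time, one of $U$ and $V$ is strictly positive. So on a right
neighbourhood one of $L$ and $K$ is constant, and the other is given explicitly
by \eqref{e:fix}. Together with (ii), this proves uniqueness.

For existence, suppose that $u>0$, the other case being similar. Keep $L$
constant until the resulting $U$ first becomes non-positive, and use (ii) at
that time. Then $U=0<V$. Now keep $K$ constant until $V$ becomes non-positive,
and continue in alternation. On each completed stretch after the first, $x$
oscillates by at least $u+v$. So only finitely many stretches occur in a bounded
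interval. The construction is measurable and non-anticipating.

(iv). For $T,\delta>0$, the interval $[0,T)$ can be divided into finitely many
intervals $[t_i,t_{i+1})$ on which $x$ oscillates by at most $\delta$. By (i),
for large $n$ the solutions oscillate by at most $3\delta$ on each of them, and
they are uniformly bounded on $[0,T]$. A diagonal argument gives a locally
uniformly convergent subsequence, and \eqref{e:fix} passes to the limit.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:weak}]
Let $Z^n(x)$ be the family of values at rational times of the solution from
$(1/n,0)$. Give the space of such families the product topology and a bounded
metric $\mathrm{dist}$. By Lemma~\ref{l:basic}, the sequence $(Z^n(x))$ is
relatively compact for each $x$, and its limit points are restrictions of
solutions.

The laws of $(X,Z^n(X))$ are tight, so along a subsequence they converge to the
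law of a pair $(X,Z)$. The first marginal is fixed. Hence, by \cite{JM},
$\EE f(X,Z^n(X))\to\EE f(X,Z)$ along this subsequence for every bounded
measurable $f$ which is continuous in its second argument. Take
$f(x,z)=\liminf_m\mathrm{dist}(z,Z^m(x))$. By compactness, $f(x,Z^n(x))\to0$ for
every $x$. So $f(X,Z)=0$, and $Z$ is the restriction of a solution $(K,L)$.

For rational $t$, the independence of $X_{t+\cdot}-X_t$ from the values of $X$
and $Z^n(X)$ up to time $t$ also passes to the limit. By right-continuity, $X$
is a L\'evy process in the filtration generated by $(X,K,L)$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:levy}(i)}

If $\alpha,\beta\le0$, then $\rho<1$. So let $a,b>0$. Both maps in
\eqref{e:fix} now reverse order. We construct extremal solutions and compare
their laws.

Let $(K,L)$ be a solution, and let $u>0$. Starting with $K^{(0)}=K$, define
\[
  L^{(n)}_t=\sup_{s\le t}\bigl(-x_s-u-aK^{(n-1)}_s\bigr)^+,\qquad
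  K^{(n)}_t=\sup_{s\le t}\bigl(x_s-bL^{(n)}_s\bigr)^+ .
\]
By induction, $L\ge L^{(1)}\ge L^{(2)}\ge\cdots$ and
$K\le K^{(1)}\le K^{(2)}\le\cdots$. The iterates obey the bound in
Lemma~\ref{l:basic}(i), so they converge locally uniformly. Their limit is the
solution $(K^u,L^u)$ from $(u,0)$. Thus
\begin{equation}\label{e:order}
  K\le K^u\quad\text{and}\quad L\ge L^u\qquad\text{for every solution $(K,L)$.}
\end{equation}
Any limit point of $(K^u,L^u)$ as $u\downarrow0$ is therefore a solution with
the largest $K$ and the smallest $L$. There is only one such solution, so the
whole family converges, and its limit $(K^{\max},L^{\min})$ is non-anticipating.
By symmetry, there is also a non-anticipating extremal solution
$(K^{\min},L^{\max})$.

Now take $x=X$. By Blumenthal's law, the events
\[
  \{K^{\min}_t>0\text{ for all }t>0\}\quad\text{and}\quad
  \{L^{\min}_t>0\text{ for all }t>0\}
\]
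have probability $0$ or $1$. Suppose that the first has probability $1$. The
stopping times $\theta_n=\inf\{t:K^{\min}_t>1/n\}$ then tend to $0$. At a finite
$\theta_n$, the solution $(K^{\min},L^{\max})$ has $V=0$ and $U>0$. Restarting
there and using \eqref{e:order}, we obtain
\[
  K^{\min}_{\theta_n+t}\ge K^{\max}_t\bigl(X_{\theta_n+\cdot}-X_{\theta_n}\bigr).
\]
Given $\theta_n<\infty$, the right-hand side has the law of $K^{\max}_t$.
Letting $n\to\infty$, we see that $K_t^{\min}$ stochastically dominates
$K_t^{\max}$. Since $K^{\min}\le K^{\max}$, the two agree almost surely. So all
solutions have the same $K$, and hence the same $L$. The second event is handled
in the same way.

Suppose that both events have probability $0$. Then $K^{\min}=L^{\min}=0$ on a
random initial interval. There, $L^{\max}=-\underline X$ and
$K^{\max}=\overline X$, and \eqref{e:fix} gives
\begin{equation}\label{e:balanced}
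  \overline X_t\le b\,|\underline X_t|,\qquad |\underline X_t|\le a\,\overline X_t .
\end{equation}
If $X$ is zero or compound Poisson, uniqueness follows from
Lemma~\ref{l:basic}(i)--(iii). Otherwise, the exit time of $X$ from $(-r,r)$
tends to $0$ with $r$. Fix an integer $n>a\vee b$, and consider the first $n$
successive displacements of $X$ of size at least $r$. With probability at least
$2^{-n}$, they all have the same direction. In that case, when the last is
completed, one of $\overline X$ and $|\underline X|$ is at least $nr$ and the
other is at most $r$, which violates \eqref{e:balanced}. The time at which this
happens tends to $0$ in probability with $r$. This is a contradiction. \qed

\subsection{The crossing lemma and the growth of the range}

Let $(K,L)$ be a solution for $x$, and fix $\varepsilon\in(0,1/4)$. Let $\tau$
be a time with $R_\tau>0$ and $V_\tau\le\varepsilon R_\tau$. Put $\tau_0=\tau$
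and
\[
  \tau_{2n+1}=\inf\{t\ge\tau_{2n}:U_t\le\varepsilon R_t\},\qquad
  \tau_{2n+2}=\inf\{t\ge\tau_{2n+1}:V_t\le\varepsilon R_t\}.
\]
Since $U/R$ is c\`adl\`ag on $[\tau,\infty)$, these times increase strictly
while they are finite, and tend to infinity. Let $N_t=n$ for
$\tau_{2n}\le t<\tau_{2n+2}$, and set
\[
  \Lambda=(1+a)(1+b^+).
\]
Given a second solution $(K',L')$ for a path $x'$, put $d=l+2e$. By
\eqref{e:lip}, there is a constant $c_0$, depending only on $a$ and $b$, such
that $|U-U'|$, $|V-V'|$ and $|Y-Y'|$ are all at most $c_0d$.

\begin{lemma}[Crossing lemma]\label{l:cross}
If $c_0d_s\le\varepsilon R_s$ for all $s\in[\tau,t]$, then
\[
  \Lambda^{-N_t-1}d_t\le d_\tau+(3+a)\sum_{n\ge0}\Lambda^{-n-1}
  \bigl(e_{\tau_{2n+2}\wedge t}-e_{\tau_{2n}\wedge t}\bigr).
\]
\end{lemma}

\begin{proof}
All times in this proof are at most $t$. On $[\tau_{2n},\tau_{2n+1})$ we have
$U>\varepsilon R$, and so $U'>0$. Hence neither $\dd L$ nor $\dd L'$ charges
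this interval, and $l=l_{\tau_{2n}}$ on it. In the same way, neither $\dd K$ nor
$\dd K'$ charges $[\tau_{2n+1},\tau_{2n+2})$. For $s$ in the latter interval,
\eqref{e:lip} gives
\[
  k_s=k_{\tau_{2n+1}-}\le e_s+|b|\,l_{\tau_{2n}},\qquad\text{and so}\qquad
  l_s\le(1+a)e_s+\rho\,l_{\tau_{2n}} .
\]
The last inequality holds on all of $[\tau_{2n},\tau_{2n+2}]$, because
$\rho\ge1$ and $l$ does not jump at $\tau_{2n+2}$. Since $\rho\le\Lambda$ and
$3+a\le2\Lambda$, it implies that
\[
  d_s\le\Lambda d_{\tau_{2n}}+(3+a)(e_s-e_{\tau_{2n}}),\qquad
  s\in[\tau_{2n},\tau_{2n+2}].
\]
The claim follows by iteration.
\end{proof}

Next we show that the range keeps pace with $\Lambda^{N_t}$. For the rest of
this subsection, $(K,L)$ is a solution for $X$, adapted to a filtration
$(\Ff_t)$ with respect to which one of the following holds.
\begin{enumerate}[label=(\Alph*)]
\item $X$ is a continuous local martingale whose quadratic variation increases
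  strictly to infinity.
\item $b<0$, and $X$ is a L\'evy process of unbounded variation, with bounded
  jumps and zero mean, which creeps upwards.
\item $b<0$, and $X$ is a strictly stable process which is not monotone.
\end{enumerate}
In each case $R_t\ge\overline X_t\to\infty$, so we set $R_\infty=\infty$. In
case (A), the increments of $X$ after a stopping time form a time change of a
Brownian motion independent of the past, by the Dambis--Dubins--Schwarz theorem.
The values $R_{\tau_n}$ are unaffected by the time change, so we may compute
with Brownian excursions.

\begin{lemma}\label{l:depth}
In case (B), $\limsup_{r\downarrow0}r\,\nn(\mathrm{depth}\ge r)\le1$.
\end{lemma}

\begin{proof}
It is enough to prove this with strict inequality inside $\nn$. The time
$T=\inf\{t:\overline X_t-X_t>r\}$ has finite mean, so $\EE X_T=0$. Since
$X_T\le\overline X_T-r$, the compensation formula gives
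\[
  r\le\EE\overline X_T=\frac{1+\nn(o;\ \text{depth}\le r)}{\nn(\text{depth}>r)} .
\]
The ladder height process has bounded jumps, so $\nn(o)<\infty$. As depths are
strictly positive, $\nn(o;\ \text{depth}\le r)\to0$ by dominated convergence.
\end{proof}

\begin{lemma}[Growth of the range]\label{l:growth}
There are $\varepsilon\in(0,1/4)$, $p\in(0,1]$ and $r_0\in(0,\infty]$ with the
following property. If $\tau$ is a stopping time such that $R_\tau>0$ and
$V_\tau\le\varepsilon R_\tau$ on $\{\tau<\infty\}$, then for $y\ge1$,
\begin{equation}\label{e:growth}
  \PP\bigl(\Lambda^{N_t}R_\tau>\Lambda y R_t
  \text{ for some }t\ge\tau\text{ with }R_t\le r_0\bigr)\le y^{-p}.
\end{equation}
In case (A) we can take $p=1$ and $r_0=\infty$, and on $\{\tau_{2n}<\infty\}$,
\begin{equation}\label{e:doubling}
  \PP\bigl(R_{\tau_{2n+2}}\ge\tfrac32R_{\tau_{2n}}\bigm|\Ff_{\tau_{2n}}\bigr)\ge\tfrac14 .
\end{equation}
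\end{lemma}

\begin{proof}
Define
\[
  G_n=\bigl(\Lambda^nR_\tau/R_{\tau_{2n+1}}\bigr)^p\,\Indic{R_{\tau_{2n+1}}\le r_0},
\]
with $G_n=0$ if $\tau_{2n+1}=\infty$. Then $G_0\le1$. If $N_t=n\ge1$ and
$R_t\le r_0$, then $\Lambda^nR_\tau/R_t\le\Lambda G_{n-1}^{1/p}$. So
\eqref{e:growth} follows from the maximal inequality once we know that $G$ is a
supermartingale in $(\Ff_{\tau_{2n+1}})$.

\medskip\noindent\emph{Cases (A) and (B).} Take $p=1$ and
$c_1=(1+\varepsilon)/(1-2\varepsilon)$. Choose $\varepsilon$ so small that
\begin{equation}\label{e:eps}
  c_1\varepsilon+\frac{c_1}{c_1+1+a}\le\frac1{1+a},
\end{equation}
and so that the same holds with $b$ in place of $a$ if $b>0$. Choose $r_0$ so
that $\nn(\text{depth}\ge r)\le(1+\varepsilon)/r$ for $r\le r_0$. This is
possible by Lemma~\ref{l:depth} in case (B), and $r_0=\infty$ serves in case
(A).

Write $\theta=\tau_{2n}$, $\theta'=\tau_{2n+1}$ and $\xi_t=X_t-X_\theta$, and
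let $\overline\xi_t$ be the supremum of $\xi$ over $[\theta,t]$. On
$[\theta,\theta')$ the path $L$ is constant, so
\[
  R=R_\theta+(1+a)(\overline\xi-V_\theta)^+,\qquad
  V=(V_\theta\vee\overline\xi)-\xi\le\varepsilon R_\theta+\overline\xi-\xi .
\]
Suppose that $\theta'<\infty$. By Lemma~\ref{l:basic}(ii), we have
$\Delta X_{\theta'}\le0$ and
$V_{\theta'-}-\Delta X_{\theta'}\ge(1-\varepsilon)R_{\theta'-}$. Therefore
\[
  \overline\xi_{\theta'}-\xi_{\theta'}\ge(1-2\varepsilon)R_{\theta'-}.
\]
If $\ell$ is the local time of $\xi$ at its supremum at time $\theta'$, then
$\overline\xi_{\theta'}\ge\ell$, and so
\[
  R_{\theta'-}\ge g(\ell):=R_\theta+(1+a)(\ell-\varepsilon R_\theta)^+ .
\]
It follows that $R_{\theta'}\ge g(\ell^*)$, where $\ell^*$ is the first local
time $\ell$ at which $\xi$ has an excursion of depth at least
$(1-2\varepsilon)g(\ell)$.

Given $\Ff_\theta$, the hazard rate of $\ell^*$ is at most $c_1/g(\ell)$ as long
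as $g(\ell)\le r_0$. Suppose that it were exactly $c_1/g(\ell)$ for all $\ell$.
Then $\ell^*\le\varepsilon R_\theta$ would have probability at most
$c_1\varepsilon$. On the complementary event, $g(\ell^*)/R_\theta$ would be
Pareto with index $c_1/(1+a)$, and its reciprocal would have mean
$c_1/(c_1+1+a)$. By stochastic comparison and \eqref{e:eps},
\begin{equation}\label{e:half}
  \EE\Bigl[\frac{R_\theta}{R_{\theta'}}\Indic{R_{\theta'}\le r_0}\Bigm|\Ff_\theta\Bigr]
  \le\frac1{1+a}.
\end{equation}
As $R$ is increasing, this proves the supermartingale property when $b\le0$.
When $b>0$ we are in case (A). The same argument for $-X$ on
$[\tau_{2n+1},\tau_{2n+2})$ then supplies the further factor $1/(1+b)$. Finally,
\eqref{e:doubling} follows from \eqref{e:half} and Markov's inequality, since
$a\ge1$.

\medskip\noindent\emph{Case (C).} Here $\Lambda=1+a$, and we take $r_0=\infty$.
Write $\theta,\theta',\theta''$ for $\tau_{2n+1},\tau_{2n+2},\tau_{2n+3}$. We
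must show that
\begin{equation}\label{e:stablegoal}
  \EE\bigl[(\Lambda R_\theta/R_{\theta''})^p\bigm|\Ff_\theta\bigr]\le1 .
\end{equation}
On $[\theta,\theta')$ the path $K$ is constant, and $U$ is $U_\theta+X-X_\theta$
reflected at $0$. By scaling and regularity, the conditional probability that
$U$ reaches $[R_\theta/2,\infty)$ before $0$ is at most a constant
$\delta(\varepsilon)$, which tends to $0$ with $\varepsilon$.

Suppose that $U$ reaches $0$ first. From then until $\theta'$, it performs the
excursions of the restarted process above its infimum. The range is constant
during each of them, and its value is predictable in the local time scale. If
$\theta'=\infty$, the ratio in \eqref{e:stablegoal} is zero. Otherwise,
$\theta'$ occurs in the first excursion $w$ which reaches $(1-\varepsilon)r$,
where $r\ge R_\theta$ is the range at the start of that excursion. By the
compensation formula and scaling, the rescaled excursion
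$\tilde w=w/((1-\varepsilon)r)$ has law $\hat\nn(\,\cdot\mid\text{height}\ge1)$,
up to a linear time change, whatever happened before it.

During this excursion $L$ is constant. So, with $\overline w$ its running
supremum,
\[
  U=w+a(\overline w-r)^+,\qquad R=r+\Lambda(\overline w-r)^+ .
\]
As $a\ge\varepsilon\Lambda$, we have $U-\varepsilon R\ge w-\varepsilon r$. Thus
$\theta''$ cannot occur before $w$ has come back to $[0,\varepsilon r]$ or
ended. Let $h_\varepsilon$ be the supremum of $\tilde w$ up to that time. Then
\[
  R_{\theta''}/R_\theta\ge\Gamma_\varepsilon
  :=1+\Lambda\bigl((1-\varepsilon)h_\varepsilon-1\bigr)^+ ,
\]
and the left-hand side of \eqref{e:stablegoal} is at most
$\Lambda^p\delta(\varepsilon)+\EE(\Lambda/\Gamma_\varepsilon)^p$.

An excursion is bounded away from $0$ on compact subintervals of the interior of
its lifetime. So, under $\hat\nn(\,\cdot\mid\text{height}\ge1)$, the variable
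$h_\varepsilon$ increases to the height $h$ as $\varepsilon\downarrow0$. Our
bound therefore tends to $\EE(\Lambda/\Gamma)^p$, where
$\Gamma=1+\Lambda(h-1)$. By \eqref{e:height}, $\PP(h>y)\ge1/y$ for $y\ge1$.
Hence
\[
  \EE\log\Gamma\ge\int_1^\infty\frac{\Lambda}{1+\Lambda(y-1)}\,\frac{\dd y}{y}
  =\frac{\Lambda\log\Lambda}{\Lambda-1}>\log\Lambda .
\]
The variable $\log(\Lambda/\Gamma)$ is bounded above and has negative mean, so
$\EE(\Lambda/\Gamma)^p<1$ for small $p>0$. Fixing such a $p$ and then taking
$\varepsilon$ small proves \eqref{e:stablegoal}.
\end{proof}

The last ingredient provides early times at which all solutions are close
relative to the range.

\begin{lemma}\label{l:start}
For every $\eta>0$ there are stopping times $\tau^{(m)}$, tending to $0$ almost
surely, such that whenever $\tau=\tau^{(m)}$ is finite,
\[
  R_\tau>0,\qquad|\underline X_\tau|\le\eta R_\tau,\qquad V_\tau\le2|b|\eta R_\tau .
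\]
\end{lemma}

\begin{proof}
Call $y>0$ \emph{good} if $X$ reaches $[y,\infty)$ before $(-\infty,-\eta y)$.
In cases (A) and (B), $y$ is good if no excursion deeper than $\eta y$ occurs by
local time $y$. For small $y$, this has probability at least $e^{-2/\eta}$. In
case (C), the probability that $y$ is good does not depend on $y$. It is
positive, as one sees by asking for enough successive upward exits from short
intervals. By Fatou's lemma and Blumenthal's law, $2^{-j}$ is good for
infinitely many $j\ge0$, almost surely.

Let $\tau^{(m)}$ be the passage time into $[y,\infty)$ for the smallest good
$y=2^{-j}\ge2^{-m}$, or $\infty$ if there is none. These are stopping times
which tend to $0$. At such a time, $X=\overline X\ge y$, and by
\eqref{e:apriori}, $L\le|\underline X|\le\eta y\le\eta R$. Finally,
$K\le\overline X+|b|L$, so $V=K+bL-X\le2|b|L$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:levy}(ii) and (iii)}

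By part (i), we may assume that $b<0$. We first dispose of some simple cases.

If $X$ is increasing, then $L=0$ by \eqref{e:apriori}. If $X$ is decreasing,
then $X-bL\le X+L\le0$, so $K=0$. In both cases the solution is unique. If $X$
has bounded variation and creeps upwards, it is positive on an initial interval.
Every solution has $L=0$ and $K=\overline X>0$ there, and
Lemma~\ref{l:basic}(iii) applies.

If $X$ has unbounded variation and creeps upwards, remove its jumps of size
greater than $1$. Then add an independent compound Poisson process with jumps of
size $\pm1$ to make the mean zero. The new process creeps upwards and agrees
with $X$ on an initial interval, which by \eqref{e:apriori} is all that matters
for uniqueness. So it remains to treat cases (B) and (C).

Let $(K,L)$ be the weak solution of Proposition~\ref{p:weak}. Take
$\varepsilon$, $p$ and $r_0$ from Lemma~\ref{l:growth}, reducing $r_0$ to make
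it finite. Let $\eta\in(0,1)$ be so small that
\[
  2|b|\eta\le\varepsilon\qquad\text{and}\qquad
  c_0(1+c_0)\Lambda^2\eta^{1/2}<\varepsilon .
\]
Take $\tau=\tau^{(m)}$ from Lemma~\ref{l:start}, with $m$ so large that
$\PP(R_\tau>r_0)\le\eta$. By \eqref{e:growth}, outside an event of probability
at most $\eta+\eta^{p/2}$, we have $R_\tau\le r_0$ and
\begin{equation}\label{e:goodevent}
  \Lambda^{N_t}R_\tau\le\Lambda\eta^{-1/2}R_t\qquad
  \text{for all $t\ge\tau$ with $R_t\le r_0$.}
\end{equation}

Fix an outcome with these properties, and let $(K',L')$ be any solution for the
same path. Then $e=0$ and $d=l$. By \eqref{e:apriori},
$l_\tau\le|\underline X_\tau|\le\eta R_\tau$. Let
\[
  t^*=\inf\{t\ge\tau:c_0l_t>\varepsilon R_t\},
\]
which is greater than $\tau$. For $\tau\le t<t^*$ with $R_t\le r_0$,
Lemma~\ref{l:cross} and \eqref{e:goodevent} give
\begin{equation}\label{e:close}
  l_t\le\Lambda^{N_t+1}\eta R_\tau\le\Lambda^2\eta^{1/2}R_t .
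\end{equation}
Suppose that $R_{t^*}\le r_0$. By Lemma~\ref{l:basic}(ii), the jumps of $L$ and
$L'$ at $t^*$ differ by at most $c_0l_{t^*-}$. So
\[
  c_0l_{t^*}\le c_0(1+c_0)\Lambda^2\eta^{1/2}R_{t^*}<\varepsilon R_{t^*},
\]
which contradicts the definition of $t^*$, by right-continuity. Hence
\eqref{e:close} holds for all $t\ge\tau$ with $R_t\le r_0$.

We have shown that, with probability at least $1-\eta-\eta^{p/2}$, every
solution satisfies $l_t\le\Lambda^2\eta^{1/2}r_0$ whenever $R_t\le r_0$. Let
$\eta\downarrow0$. Almost surely, all solutions agree with $(K,L)$ on an initial
interval. Since $R_t\ge\overline X_t>0$ for $t>0$, they agree for all time by
Lemma~\ref{l:basic}(iii). \qed

\subsection{Proof of Theorem~\ref{t:diff}}

It is enough to prove weak existence and pathwise uniqueness. We repeatedly use
the bound $\sup_{s\le t}|Y_s|\le C\sup_{s\le t}|X_s|$, which follows from
Lemma~\ref{l:basic}(i).

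\medskip\noindent\emph{Step 1: weak existence.} Define $X^n$ by \eqref{e:sde}
with $Y_s$ replaced by $Y^n_{(s-1/n)^+}$. Here $Y^n=X^n+aK^n-bL^n$, and
$(K^n,L^n)$ is the solution for $X^n$ from $(1/n,0)$. This determines the
processes successively on intervals of length $1/n$. Gronwall's inequality
bounds the fourth moments of their running suprema uniformly in $n$, so $(X^n)$
is tight by Kolmogorov's criterion. By Lemma~\ref{l:basic}(i), so is
$(B,X^n,K^n,L^n)$. The coefficients are continuous in the space variable and
\eqref{e:fix} is preserved by locally uniform limits, so every limit point is a
weak solution.

\medskip\noindent\emph{Step 2: solutions can separate only when the range is
zero.} Let $(X,K,L)$ and $(X',K',L')$ come from two weak solutions with the same
noise, and let $\zeta$ be the infimum of the times at which they differ. Let
$\zeta'$ be the infimum of the times $t\ge\zeta$ such that both $K+K'$ and
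$L+L'$ have increased on $[\zeta,t]$. Up to $\zeta'$, one of $k$ and $l$ is
zero, so $|Y-Y'|\le Ce$ by \eqref{e:lip}. Doob's and Gronwall's inequalities
show that the solutions agree up to $\zeta'$. Thus, almost surely on
$\{\zeta<\infty\}$,
\begin{equation}\label{e:both}
  \text{both $K+K'$ and $L+L'$ increase immediately after $\zeta$.}
\end{equation}
This is impossible if $U_\zeta>0$ or $V_\zeta>0$. So $R_\zeta=0$ on
$\{\zeta<\infty\}$.

\medskip\noindent\emph{Step 3: the degenerate case.} Suppose that the
coefficients do not depend on time and that $\sigma(0)=0$. Write $M$ for the
martingale part of $X$.

If $\mu(0)=0$, Gronwall's inequality gives $Y=0$. Otherwise, it gives
$\EE\sup_{s\le t}Y_s^2\le Ct^2$ for $t\le1$, and hence
$\EE\sup_{s\le t}M_s^2\le Ct^3$. By the Borel--Cantelli lemma along dyadic
times, $X_t=\mu(0)t+o(t)$ almost surely.

If $\mu(0)>0$, then for small $t>0$ every solution has $L_t=0$ and $R_t>0$. If
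$\mu(0)<0$ and $b>-1$, then $X_t-bL_t\le X_t+b^-|\underline X_t|<0$ for small
$t>0$, where $b^-=(-b)^+<1$. So $K_t=0$ and $R_t=(1+b)L_t>0$ for such $t$. In
both cases, Step~2 forces $\zeta\in\{0,\infty\}$, and \eqref{e:both} excludes
$\zeta=0$.

Finally, let $\mu(0)<0$ and $b=-1$. Until $\mu(Y)$ first reaches $0$,
\[
  0\le Y_t\le(1+a)K_t\le(1+a)\sup_{r\le s\le t}(X_s-X_r)
  \le2(1+a)\sup_{s\le t}|M_s| .
\]
By Gronwall's inequality, $Y=0$ up to that time, which is therefore infinite.

\medskip\noindent\emph{Step 4: reduction of the non-degenerate case.} In all
remaining cases, $|\sigma|\ge c$ on some rectangle $[0,t_0]\times[-y_0,y_0]$.
Both $X$ and $X'$ then take positive values immediately, so both ranges are
positive for $t>0$. By Step~2, it suffices to show that $\zeta>0$ almost surely.

Let $\theta$ be the minimum of $t_0$ and the first time that $|Y|\vee|Y'|$
reaches $y_0$. After $\theta$, replace the increments of $X$ and $X'$ by those
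of $B$, and continue the solutions by Lemma~\ref{l:basic}(iii). Pass to the
equivalent measure under which
\[
  \widetilde B_t=B_t+\int_0^{t\wedge\theta}\frac{\mu(s,Y_s)}{\sigma(s,Y_s)}\,\dd s
\]
is a Brownian motion. Now $X$ is as in case (A), with
$c\le\dd\langle X\rangle_t/\dd t\le C$, and
\begin{equation}\label{e:diffX}
  X_t-X'_t=\int_0^tf_s\,\dd\widetilde B_s+\int_0^tg_s\,\dd s,\qquad
  |f|+|g|\le C\bigl(|Y-Y'|\wedge1\bigr)\le Cd .
\end{equation}
For $t\le1$ we have $\EE\sup_{s\le t}|Y_s-Y'_s|^2\le Ct$, and so
$\EE e_t^2\le Ct^2$. Also $\PP(\overline X_t\le t^{0.7})\le Ct^{0.2}$. By the
Borel--Cantelli lemma, almost surely,
\begin{equation}\label{e:small}
  e_t\le2t^{0.8}\quad\text{and}\quad R_t\ge\overline X_t\ge t^{3/4}
  \qquad\text{for all small $t$.}
\end{equation}

\medskip\noindent\emph{Step 5: the contraction estimate.} Take $\varepsilon$
from Lemma~\ref{l:growth}. Fix $r>0$, put $T_r=\inf\{t:R_t\ge r\}$, and let
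$\eta>0$ be small. By Lemma~\ref{l:start} and \eqref{e:small}, there is a
stopping time $\tau$ with $\PP(\tau=\infty)\le\eta$ such that, on
$\{\tau<\infty\}$,
\[
  0<R_\tau<r,\qquad V_\tau\le\varepsilon R_\tau,\qquad
  |\underline X_\tau|\le\eta R_\tau,\qquad e_\tau\le\eta R_\tau .
\]
(Take $\tau^{(m)}$ for large $m$, and replace it by $\infty$ if one of these
conditions fails.) We work on $\{\tau<\infty\}$. By \eqref{e:apriori},
$l_\tau\le|\underline X_\tau|+e_\tau$, so $d_\tau\le4\eta R_\tau$. Define the
continuous increasing process
\[
  Q_t=\sum_{n\ge0}\bigl(\tau_{2n+2}\wedge t-\tau_{2n}\wedge t\bigr)^{1/2}.
\]
For $q\in(0,1]$, to be chosen below, let $T$ be the first time after $\tau$ at
which $R\ge r$, or $Q\ge q$, or $c_0d\ge\varepsilon R$. The random variable
\[
  Z=\sup_{\tau\le t\le T}\Lambda^{-N_t-1}d_t
\]
is bounded.

On $[\tau_{2n}\wedge T,\tau_{2n+2}\wedge T]$, an interval of length at most $1$,
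we have $d\le\Lambda^{n+1}Z$ unless the interval is a single point. The
increment of $e$ over it is at most the oscillation of $X-X'$ there. By
\eqref{e:diffX} and the Burkholder--Davis--Gundy inequality in $L^1$,
\[
  \EE\bigl[e_{\tau_{2n+2}\wedge T}-e_{\tau_{2n}\wedge T}\bigm|\Ff_\tau\bigr]
  \le C\Lambda^{n+1}\,
  \EE\bigl[Z\,(\tau_{2n+2}\wedge T-\tau_{2n}\wedge T)^{1/2}\bigm|\Ff_\tau\bigr].
\]
Lemma~\ref{l:cross} now gives
\[
  \EE[Z\mid\Ff_\tau]\le d_\tau+C_1\EE[ZQ_T\mid\Ff_\tau]
  \le d_\tau+C_1q\,\EE[Z\mid\Ff_\tau],
\]
where $C_1\ge1$ does not depend on $r$, $\eta$ or $q$. Choosing $q=1/(2C_1)$, we
get $\EE[Z\mid\Ff_\tau]\le8\eta R_\tau$.

By Markov's inequality and \eqref{e:growth}, outside an event of probability at
most $9\eta^{1/3}$, we have $Z\le\eta^{2/3}R_\tau$ and
$\Lambda^{N_T}R_\tau\le\Lambda\eta^{-1/3}R_T$. Then
$d_T\le\Lambda^2\eta^{1/3}R_T$. For small $\eta$, this rules out
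$c_0d_T\ge\varepsilon R_T$. So $T=T_r$ unless $Q_{T_r}\ge q$, and
\begin{equation}\label{e:almost}
  \PP\bigl(d_{T_r}>\Lambda^2\eta^{1/3}r\bigr)
  \le\eta+9\eta^{1/3}+\PP(Q_{T_r}\ge q).
\end{equation}

\medskip\noindent\emph{Step 6: conclusion.} Let $A_r$ be the event that
$R_t\ge t^{3/4}$ for all $t\le T_r$. Since $T_r\downarrow0$ as $r\downarrow0$,
\eqref{e:small} shows that $\PP(A_r)\to1$. On $A_r$ we have
$t^{1/2}\le R_t^{2/3}$ for $t\le T_r$, so
\[
  Q_{T_r}\le r^{2/3}+\sum_{n\ge1}R_{\tau_{2n}}^{2/3}\,\Indic{R_{\tau_{2n}}\le r}.
\]
By \eqref{e:doubling}, the expected number of $n$ with
$R_{\tau_{2n}}\in[y,3y/2)$ is at most $4$, for every $y>0$. So the right-hand
side has mean at most $Cr^{2/3}$, with $C$ independent of $\eta$. Letting
$\eta\downarrow0$ in \eqref{e:almost}, we obtain
\[
  \PP(\zeta=0)\le\PP(d_{T_r}>0)\le\PP(A_r^c)+Cr^{2/3}/q .
\]
Now let $r\downarrow0$. \qed

\subsection{Proof of Theorem~\ref{t:example}}

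Here $b=-1$ and $1+a=2\lambda$, and constants may depend on $\lambda$. Let $J_t$
be the largest jump of $S$ up to time $t$. Every solution satisfies
\begin{equation}\label{e:Rbounds}
  0<J_t\le R_t\le(1+a)S_t,\qquad t>0 .
\end{equation}
Indeed, $U_t\ge\Delta S_t$, while $R=(1+a)K$ and
$K_t\le\sup_{r\le s\le t}(X_s-X_r)\le S_t$. Define
\[
  f(r,H)=r+(1+a)(H-r)^+ .
\]
We say that a positive path $R$ \emph{follows the recursion} on an interval if
it is locally a step function there, and $R_t=f(R_{t-},\Delta S_t)$ at all
times. Only finitely many jumps of $S$ exceed a given level in a bounded
interval. So the recursion determines $R$ after time $s$ from $R_s>0$.

\medskip\noindent\emph{Step 1: almost surely, there is $\zeta>0$ such that the
range of every solution follows the recursion on $(0,\zeta]$.} Let $h=2^{-n}$,
and call a jump \emph{big} if it exceeds $h^{2.4}$. Consider the following
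events.
\begin{enumerate}[label=(\alph*)]
\item A jump larger than $h^{2.1}$ occurs before time $h/4$.
\item The jumps in $[0,h]$ which are not big have sum at most $h^{2.1}$.
\item $2(1+a)S_h\le h^{1.8}$.
\item The big jumps in $[0,h]$ are more than $h^{1.8}$ apart in time.
\item For each time $t\le h$ of a big jump, $S_s-S_t\le(s-t)/2$ for
  $s\in[t,h]$, and $S_{t-}-S_s\le(t-s)/2$ for $s\in[0,t)$.
\end{enumerate}
We have $cr^{-1/2}\le\bar\nu(r)\le Cr^{-1/2}$ and
$\int_0^ry\,\nu(\dd y)\le Cr^{1/2}$. So (a) fails with probability at most
$\exp(-ch^{-0.05})$. By first moment bounds, (b), (c) and (d) fail with
probabilities at most $Ch^{0.1}$, $Ch^{0.1}$ and $Ch^{0.4}$ respectively.

For (e), remove the jumps larger than $h$. The remaining subordinator, divided
by time, is a reverse martingale with mean at most $Ch^{1/2}$. The maximal
inequality gives
\[
  \PP(S_s>s/2\text{ for some }s\le h)\le h\bar\nu(h)+Ch^{1/2}\le Ch^{1/2}.
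\]
The expected number of big jumps in $[0,h]$ is at most $Ch^{-0.2}$. By the Mecke
formula and time reversal, (e) fails with probability at most $Ch^{0.3}$. So
almost surely (a)--(e) hold for all large $n$.

Assume that they hold. Let $t\le h$ be the time of a big jump, no earlier than
the jump in (a), so that $R_t\ge h^{2.1}$. If we keep $K$ constant from $t$
until the next big jump, or until $h$ if there is none, we obtain
\[
  U_s=\max\Bigl(U_t+X_s-X_t,\ \sup_{t\le r\le s}(X_s-X_r)\Bigr).
\]
This is at most $R_t$, by (e) and (b). So $V\ge0$, and by
Lemma~\ref{l:basic}(iii) this continuation is the solution. If the next big jump
occurs at $t'\le h$, then $U_{t'-}=0$ by (c)--(e) and \eqref{e:Rbounds}.
Lemma~\ref{l:basic}(ii) then gives $R_{t'}=f(R_{t'-},\Delta S_{t'})$. Jumps
which are not big are smaller than $R$, so $f$ ignores them. Hence $R$ follows
the recursion on $[h/4,h]$, which proves the claim.

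\medskip\noindent\emph{Step 2: a function which keeps two trajectories apart.}
Put
\[
  \pi_k(r)=\frac{\lambda^{-k/2}\exp(-r/\lambda^k)}{\bar\nu(r)},\qquad
  \psi(r)=\sum_{k\in\mathbb Z}\pi_k(r)\lambda^{k/10}.
\]
The function $\psi$ is continuous and $\psi(\lambda r)=\lambda^{1/10}\psi(r)$,
so it is comparable to $r^{1/10}$. It is increasing, because $-\psi'(r)$ is the
covariance of $\lambda^{-k}$ and $\lambda^{k/10}$ under the weights $\pi_k(r)$.

For $j>i$ and $y>0$,
\[
  \pi_j(y)\le\bigl(\pi_j(y)/\pi_i(y)\bigr)^{1/4}
  \le\lambda^{-(j-i)/8}\exp\bigl(y/(4\lambda^i)\bigr).
\]
So, with $\chi=\sum_{n\ge1}\lambda^{-n/40}$, we have for every $i$
\begin{equation}\label{e:psi}
  \psi(y)\le\lambda^{i/10}\Bigl(1+\chi\exp\bigl(y/(4\lambda^i)\bigr)\Bigr).
\end{equation}

Fix $r>0$, and let $H$ have law $\nu$ conditioned on $(r,\infty)$. With
probability $\pi_k(r)$, we have $H=r+\lambda^k\mathbf e$, where $\mathbf e$ is
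standard exponential, and then $f(r,H)=r+2\lambda^{k+1}\mathbf e$. Using
\eqref{e:psi} with $i=k+1$ and $\EE\exp(\mathbf e/2)=2$, we find that
\[
  \EE\psi(f(r,H))\le\lambda^{1/10}\sum_k\pi_k(r)\lambda^{k/10}
  \Bigl(1+2\chi\exp\bigl(r/(4\lambda^{k+1})\bigr)\Bigr).
\]
For $\lambda\ge2$, we claim that
\[
  \pi_k(r)\exp\bigl(r/(4\lambda^{k+1})\bigr)\le2\pi_k(r)+\pi_{k+1}(r).
\]
This is clear if $r\le\lambda^{k+1}$. Otherwise, the left-hand side equals
$\pi_{k+1}(r)\lambda^{1/2}\exp(-(\lambda-5/4)r/\lambda^{k+1})$, which is at most
$\pi_{k+1}(r)$. It follows that
\[
  \EE\psi(f(r,H))\le\lambda^{1/10}(1+6\chi)\psi(r).
\]
As $\lambda\to\infty$, we have $\chi\to0$ and $a/\lambda\to2$. Choose $\alpha_0$
so that $\lambda\ge2$ and $\lambda^{1/10}(1+6\chi)<a^{1/10}$ for
$\alpha>\alpha_0$. Then there is $p\in(0,1/10)$ such that
\begin{equation}\label{e:expand}
  \EE\psi(f(r,H))\le a^p\psi(r),\qquad r>0 .
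\end{equation}

Define
\[
  F(r,r')=\psi(r\wedge r')\,|r-r'|^{-p},
\]
and let $r<r'$, with $H$ as above. If $H\ge r'$, then
$f(r,H)-f(r',H)=a(r'-r)$. If $H<r'$, then $f(r',H)=r'$. Since $\psi$ is
increasing, \eqref{e:expand} gives
\[
  \EE F\bigl(f(r,H),f(r',H)\bigr)\le F(r,r')
  +\EE\bigl[\psi(f(r,H))\,|r'-f(r,H)|^{-p}\bigr].
\]
Uniformly in $r$, the variable $f(r,H)/r$ has a tail bounded by $Cy^{-1/2}$. It
also has a uniformly bounded density, because $\nu$ has a decreasing density
and $r|\bar\nu'(r)|/\bar\nu(r)$ is bounded. Hence
\[
  \EE\psi(f(r,H))^2\le Cr^{1/5},\qquad\EE|r'-f(r,H)|^{-2p}\le Cr^{-2p}.
\]
Apply the Cauchy--Schwarz inequality and multiply by $\bar\nu(r)$. Jumps of size
at most $r\wedge r'$ have no effect, so for all $r\ne r'$ we obtain
\begin{equation}\label{e:generator}
  \int\Bigl[F\bigl(f(r,y),f(r',y)\bigr)-F(r,r')\Bigr]\,\nu(\dd y)
  \le C(r\wedge r')^{-2/5-p}.
\end{equation}

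\medskip\noindent\emph{Step 3: there is no strong solution.} Suppose that there
is one. Run the recursion from its range at time $s$, and let $s\downarrow0$. By
Step~1, the result is eventually independent of $s$. This defines a process,
again denoted by $R$, which is adapted to the filtration of $S$, follows the
recursion on $(0,\infty)$ and has $R_{0+}=0$. The form of $f$ shows that
\begin{equation}\label{e:RJ}
  J_t\le R_t\le(1+a)J_t .
\end{equation}

For small $h>0$, let $S'$ be an independent copy of $S$ on $[0,h]$, continued
with the increments of $S$ after time $h$. Let $R'$ and $J'$ be the
corresponding functionals of $S'$. As $h\downarrow0$, the $\sigma$-fields
generated by $S_{h+\cdot}-S_h$ increase to that generated by $S$. So, by
martingale convergence, $R_1-R'_1\to0$ in probability. Since
$R_1\wedge R_1'\ge J_1\wedge J_1'$, it follows that
\begin{equation}\label{e:blowup}
  F(R_1,R'_1)\to\infty\quad\text{in probability as }h\downarrow0 .
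\end{equation}

On the other hand, $R_h$ and $R'_h$ are independent, and
$\PP(J_h\le y)=\exp(-h\bar\nu(y))$. The event
\[
  D_h=\{J_h\le h^2,\ J'_h\ge2(1+a)h^2\}
\]
therefore has probability bounded away from zero as $h\downarrow0$. By
\eqref{e:RJ}, on $D_h$ we have $R'_h\ge2R_h$, and so
$F(R_h,R'_h)\le CR_h^{1/10-p}\le C$.

After time $h$, the pair $(R,R')$ follows the recursion with common jumps. Given
its value at time $h$, it is a Markov jump process with bounded rates. By
\eqref{e:generator}, Dynkin's formula and Fatou's lemma,
\[
  \EE\bigl[F(R_1,R'_1);D_h\bigr]
  \le C+C\int_h^1\EE\bigl[(J_t\wedge J'_t)^{-2/5-p}\bigr]\,\dd t
  \le C+C\int_0^1t^{-4/5-2p}\,\dd t .
\]
The right-hand side is finite, because $p<1/10$, and it does not depend on $h$.
This contradicts \eqref{e:blowup}.

\medskip
So there is no strong solution. A weak solution exists by
Proposition~\ref{p:weak}, so pathwise uniqueness fails by the Yamada--Watanabe
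theorem. Finally, by \eqref{e:Rbounds} and Lemma~\ref{l:basic}(iii), the event
that the path of $X$ has exactly one solution is decided by any initial segment.
It therefore has probability $0$ or $1$. If the probability were $1$, the
solution would be strong. Hence it is $0$. \qed

\end{document}
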